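\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{\Large\bf Cycles of Mann-Whitney effects:\\ the Steinhaus-Trybu\l{}a problem for any number of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pairwise Mann-Whitney effects need not be transitive, but they cannot be prescribed freely either. The values which may occur around a cycle of three groups have been known since 1961. For $a\ge4$ groups, a complete description has been missing, and the proportion of impossible effect vectors was only known to lie between $2\cdot4^{-a}$ and $3(2/\pi)^a$. We settle both questions. The attainable vectors are characterized for every $a$ by two eigenvalue inequalities for tridiagonal matrices, and the proportion of impossible vectors is shown to be $2^{1-a}+O((\pi/8)^a)$. We also obtain a two-term expansion for the volume of the intransitive vectors. As consequences, every attainable rational vector is realized by fair dice, and sharp bounds for indirect treatment comparisons are available in closed form.
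\end{abstract}

\noindent{\bf Keywords:} Chain Sequences; Efron's Dice; Indirect Comparisons; Intransitivity; Rank-based Methods.

\section{Motivation and Introduction}\label{int}

When outcomes are ordinal, two treatments are commonly compared through the probability that one yields a larger value than the other \citep{MW47}. With several treatments, the available comparisons often form a chain, for instance when each new therapy is tested against its predecessor. One would then like to draw conclusions about the two ends of the chain. This is not straightforward, because Mann-Whitney effects can be intransitive. Efron's dice are the best known example \citep{Gardner70}; see \citet{BH02} and \citet{TB07} for the statistical consequences. To know which conclusions remain valid, we have to know which vectors
$$\big(P(X_1<X_2),\dots,P(X_{a-1}<X_a),P(X_a<X_1)\big)$$
arise from independent random variables without ties.

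This question goes back to \citet{ST59} and has been pursued in two ways. {\it First}, one may maximize the smallest coordinate. After early work by \citet{Usiskin64} and \citet{Trybula65}, the maximum is known to be $1-1/\{4\cos^2(\pi/(a+2))\}$; see \citet{Bogdanov10} and \citet{Komisarski21}. \citet{Rooney25} treats the realization of constant vectors by fair dice. {\it Second}, one may ask for the whole attainable set. It was determined for $a=3$ by \citet{Trybula61} and again by \citet{Suck02}. For $a\ge4$ there are partial results by \citet{Trybula65}, and \citet{VH21} record that a complete characterization is not known. The latter authors introduced the volume $p_a$ of the attainable set and the volume $p_a^*$ of its intransitive part, where all coordinates exceed $1/2$. They computed $p_3$ and $p_3^*$ and proved
\begin{equation}\label{eq:old}
2\cdot4^{-a}\le 1-p_a\le 3(2/\pi)^a,\qquad a\ge4 .
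\end{equation}

Closely related work exists in extremal graph theory. The density Tur\'an problem asks which edge densities force a transversal copy of a given graph in a multipartite graph \citep{BSTT06,Nagy11}. \citet{CN12} answer this for trees by means of matching polynomials and relate cycles to the paths obtained by cutting them open. Since $X_1<\dots<X_a<X_1$ is impossible, such results give necessary conditions in our problem. The necessity half of Theorem~\ref{thm:char} below is their counterpart for random variables, and we claim no novelty for the form of that condition. Those results concern lower bounds on densities, however, and do not say which vectors are exactly attainable or how many there are.

The present paper makes the following contributions:
\begin{enumerate}
\item We characterize the attainable set for every $a\ge3$, with or without ties, and construct random variables for each of its points.
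\item We close the exponential gap in \eqref{eq:old} and identify the leading constant. We also find the first two terms of $p_a^*$.
\item We deduce the exact range of an effect which has only been measured through a chain of other comparisons.
\end{enumerate}

Section~\ref{mod} introduces the model. The characterization and the asymptotic results are stated in Section~\ref{res}. Section~\ref{inf} turns to indirect comparisons, which are illustrated in Section~\ref{ex}, and Section~\ref{dis} closes with a discussion. All proofs are given in Appendices~\ref{app:proofs} and~\ref{app:vol}.

\section{Statistical Model}\label{mod}

Let $X_1,\dots,X_a$, $a\ge3$, be independent real random variables. Group indices are read modulo $a$. We write $F_i(x)=P(X_i<x)+\frac12P(X_i=x)$ for the normalized distribution functions and consider the effects
$$
w_i=\int F_i\,dF_{i+1}=P(X_i<X_{i+1})+\tfrac12P(X_i=X_{i+1}),\qquad i=1,\dots,a .
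$$
A vector $\bw=(w_1,\dots,w_a)$ of this form is called {\it attainable}, and $\cW_a\subset[0,1]^a$ is the set of all attainable vectors. We always put $\by=\one-\bw$, so that $y_i=P(X_i>X_{i+1})$ in the absence of ties. It will turn out that forbidding ties does not change $\cW_a$. Hence the volumes from Section~\ref{int} are
$$p_a=\vol(\cW_a)\qquad\text{and}\qquad p_a^*=\vol\big(\cW_a\cap(\tfrac12,1]^a\big).$$

For $\bz\in[0,1]^m$, let $\mathbf J(\bz)$ be the symmetric tridiagonal matrix of order $m+1$ with zero diagonal and off-diagonal entries $\sqrt{z_1},\dots,\sqrt{z_m}$. Its largest eigenvalue is denoted by $\rho(\bz)$. A cycle can be cut open at any of its $a$ groups. For $\bz\in[0,1]^a$ we therefore define
$$
\bz^{(j)}=(z_j,z_{j+1},\dots,z_{j+a-1})\qquad\text{and}\qquad \rho_*(\bz)=\max_{1\le j\le a}\rho(\bz^{(j)}).
$$
Finally, we need a truncated continued fraction. Put $c(\emptyset)=1$ and
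\begin{equation}\label{eq:c}
c(z_1,\dots,z_m)=\max\Big\{0,\ 1-\frac{z_m}{c(z_1,\dots,z_{m-1})}\Big\},
\end{equation}
where the right-hand side is read as $0$ if the denominator vanishes.

\section{Attainable Effects and Asymptotic Properties}\label{res}

We begin with the description of $\cW_a$.

\begin{thm}\label{thm:char}
Let $a\ge3$ and $\bw\in[0,1]^a$. The following statements are equivalent:
\begin{itemize}
\item[(a)] $\bw$ is attainable.
\item[(b)] $\rho_*(\bw)\ge1$ and $\rho_*(\one-\bw)\ge1$.
\item[(c)] $\bw$ is attained by variables with pairwise disjoint supports, one of which is constant while the others take at most four values each.
\end{itemize}
If $\bw$ is rational, all probabilities in (c) can be chosen rational.
\end{thm}

No eigenvalues have to be computed to check (b), since $\rho(\bz)\ge1$ is equivalent to $c(\bz)=0$; see Lemma~\ref{lem:chain}. For $a=3$, the inequality $\rho(y_1,y_2,y_3)\ge1$ reads $w_2+w_1w_3\le1$, so (b) reduces to the conditions of \citet{Trybula61}. For a constant vector of length $a$ we have $\rho_*(y,\dots,y)=2\sqrt y\cos(\pi/(a+2))$, in agreement with the maximum quoted in Section~\ref{int}.

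The last assertion of the theorem also settles the problem for ordinary dice.

\begin{cor}\label{cor:dice}
A vector $\bw\in[0,1]^a$ is attained by $a$ fair dice with a common number of faces and pairwise distinct labels if and only if it is rational and satisfies (b).
\end{cor}

The characterization extends to networks of comparisons in which no two cycles share an edge.

\begin{cor}\label{cor:cactus}
Consider a finite simple graph in which every edge lies on at most one cycle. Prescribe an effect in $[0,1]$ on each edge, where reversing an edge replaces $w$ by $1-w$. These effects are attained by independent variables on the vertices if and only if (b) holds along every cycle.
\end{cor}

We now turn to the size of $\cW_a$. By Theorem~\ref{thm:char}, its complement in the cube consists of
$$\cN_a=\{\bz\in[0,1]^a:\rho_*(\bz)<1\}$$
and the reflected set $\one-\cN_a$. Although $\cN_a$ is defined by conditions on the whole cycle, a random point of it is close to a simple one-dependent sequence.

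\begin{thm}\label{thm:vol}
Let $a\ge3$, let $T_1,\dots,T_a$ be independent with density $2(1-t)$ on $(0,1)$, and put $\mathbf Z=((1-T_i)T_{i+1})_{i=1}^a$. For every Borel set $B\subset[0,1]^a$,
$$
-(\pi/8)^a\ \le\ \vol(\cN_a\cap B)-2^{-a}P(\mathbf Z\in B)\ \le\ 30\,(\pi/8)^a .
$$
\end{thm}

In particular, the total variation distance between the law of $\mathbf Z$ and the uniform distribution on $\cN_a$ is $O((\pi/4)^a)$. Two choices of $B$ give the announced expansions.

\begin{cor}\label{cor:p}
For all $a\ge3$, we have $2^{1-a}-2(\pi/8)^a\le1-p_a\le2^{2-a}$ and
$$
\big|p_a-(1-2^{1-a})\big|\le60\,(\pi/8)^a,\qquad
\big|p_a^*-(2^{-a}-\lambda^a)\big|\le31\,(\pi/8)^a,
$$
where $\lambda=\frac14\big(1+\sqrt{2-2\ln2}\big)=0.4458\ldots$
\end{cor}

Since $\pi/8=0.3926\ldots<\lambda$, the errors are of smaller order than all displayed terms. Thus neither exponential rate in \eqref{eq:old} is the true one. Moreover, among the vectors with all coordinates above $1/2$, the proportion of impossible ones is asymptotic to $(2\lambda)^a$, where $2\lambda=0.8916\ldots$

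\section{Deduced Inference Procedures}\label{inf}

Suppose that only the effects $\bw_-=(w_1,\dots,w_{a-1})$ along a chain are available, while interest lies in
$$v=P(X_1<X_a)+\tfrac12P(X_1=X_a).$$
With $y_i=1-w_i$ as before, define
$$
L(\bw_-)=\min_{1\le j\le a}\ c(y_{j-1},y_{j-2},\dots,y_1)\;c(y_j,y_{j+1},\dots,y_{a-1}).
$$
The first list is empty for $j=1$ and the second for $j=a$.

\begin{cor}\label{cor:ind}
For every $\bw_-\in[0,1]^{a-1}$, the values of $v$ compatible with $\bw_-$ form exactly the interval
$[\,L(\bw_-),\ 1-L(\one-\bw_-)\,]$.
\end{cor}

By \eqref{eq:c}, the function $L$ is nondecreasing in each coordinate. Hence, if $\underline\bw\le\bw_-\le\overline\bw$ are simultaneous confidence limits in $[0,1]$ at level $1-\alpha$, then $[L(\underline\bw),1-L(\one-\overline\bw)]$ covers $v$ with probability at least $1-\alpha$. For example, let $\widehat w_i$ be the mid-rank estimator from two independent samples, the smaller of which has size $n_i$. The inequality $P(|\widehat w_i-w_i|\ge\varepsilon)\le2\exp(-2n_i\varepsilon^2)$ of \citet{Hoeffding63} shows that the limits
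$$\widehat w_i\pm\sqrt{\ln\{2(a-1)/\alpha\}/(2n_i)},$$
truncated to $[0,1]$, are valid for all sample sizes. Only the reported effects and sample sizes are needed.

\section{Examples}\label{ex}

Table~\ref{tab} evaluates Corollary~\ref{cor:ind} for chains in which each treatment improves on its predecessor by the same effect. With effects of $0.8$, the last treatment is superior to the first however long the chain is. With effects of $0.7$, nothing at all can be concluded once the chain contains seven treatments.

\begin{table}[h]
\centering
\caption{Smallest possible value of $v$ if $w_1=\dots=w_{a-1}=w$. The largest possible value is $1$ in all cases.}\label{tab}
\smallskip
\begin{tabular}{c|cccccc}
$w$ & $a=3$ & $4$ & $5$ & $6$ & $7$ & $a\to\infty$\\ \hline
0.70 & 0.490 & 0.400 & 0.327 & 0.186 & 0 & 0\\
0.75 & 0.563 & 0.500 & 0.444 & 0.417 & 0.391 & 0.250\\
0.80 & 0.640 & 0.600 & 0.563 & 0.550 & 0.538 & 0.524\\
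0.90 & 0.810 & 0.800 & 0.790 & 0.789 & 0.788 & 0.787
\end{tabular}
\end{table}

As an example with unequal effects, let $\bw_-=(0.9,0.8,0.9)$. The four products in the definition of $L$ are $61/70$, $63/80$, $63/80$ and $61/70$, so $v\ge63/80$. Equality holds for $X_2=0$ and $X_1\in\{-1,3\}$, $X_3\in\{-3,1\}$, $X_4\in\{-2,2\}$, where the negative values have probabilities $9/10$, $1/5$ and $1/8$, respectively.

\section{Conclusions and Discussion}\label{dis}

We have determined the Mann-Whitney effects which can occur around a cycle of any length, together with the asymptotics of the associated volumes. All of them can be produced by fixing one group at a reference value and controlling how often each other group falls below it.

Our results do not characterize complete matrices of pairwise effects for four or more groups. Condition (b) remains necessary along every cycle, but cycles with a common edge may call for different reference groups, and our construction no longer applies. We also leave open the exact size of the remainders in Corollary~\ref{cor:p}.

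\appendix

\section{Proofs}\label{app:proofs}

For $\bz\in[0,1]^m$, call $\bt\in[0,1]^{m+1}$ {\it $\bz$-admissible} if
$$t_1=0\qquad\text{and}\qquad(1-t_i)t_{i+1}\le z_i,\quad i=1,\dots,m.$$
Put $K(\bz)=\det(\mathbf I-\mathbf J(\bz))$ and $K(\emptyset)=1$. The first lemma belongs to the classical theory of chain sequences \citep{Wall48}.

\begin{lem}\label{lem:chain}
Let $\bz\in[0,1]^m$ and $c_i=c(z_1,\dots,z_i)$ for $0\le i\le m$.
\begin{itemize}
\item[(i)] The vector $(1-c_0,\dots,1-c_m)$ is $\bz$-admissible and is coordinatewise the largest such vector.
\item[(ii)] We have $\rho(\bz)<1$ if and only if $c_m>0$. In that case $K(\bz)=c_1\cdots c_m$.
\item[(iii)] We have $\rho(\bz)\ge1$ if and only if some $\bz$-admissible vector has $t_{m+1}=1$.
\item[(iv)] Passing to a block of consecutive entries of $\bz$ does not increase $\rho$. In particular, $\rho(\bz)\ge1$ if $z_i+z_{i+1}\ge1$ for some $i<m$.
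\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:c}, $c_{i-1}(1-c_i)\le z_i$, which is admissibility. If $\bt$ is admissible and $1-t_i\ge c_{i-1}>0$, then $t_{i+1}\le\min(1,z_i/c_{i-1})=1-c_i$. If $c_{i-1}=0$, then $c_i=0$ and the same bound is trivial. Induction gives (i).

The leading principal minors $K_i=K(z_1,\dots,z_i)$ satisfy $K_i=K_{i-1}-z_iK_{i-2}$ with $K_{-1}=K_0=1$. Thus $K_i/K_{i-1}=1-z_i/c_{i-1}$ as long as $c_{i-1}>0$. It follows that all $K_i$ are positive exactly when $c_m>0$, and Sylvester's criterion gives (ii). Part (iii) combines (i) and (ii). Finally, a block corresponds to a principal submatrix, and $\rho(z_1,z_2)=\sqrt{z_1+z_2}$.
\end{proof}

By a {\it configuration} we mean independent variables $X_1,\dots,X_a$ with finite, pairwise disjoint supports.

\begin{lem}\label{lem:finite}
Every attainable vector is attained by a configuration.
\end{lem}

\begin{proof}
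We use the following theorem of \citet{Richter57}. If $\psi:\R\to\R^2$ is bounded and measurable and $P(X\in A)=1$, then $E\psi(X)$ is a convex combination of the values of $\psi$ at no more than three points of $A$.

The only effects involving $X_i$ are
$$(w_{i-1},w_i)=E\big(F_{i-1}(X_i),\,1-F_{i+1}(X_i)\big).$$
Hence we may replace $X_1,\dots,X_a$, one after the other, by finitely supported variables without changing $\bw$. Next, add independent uniform noise on $(-\varepsilon,\varepsilon)$ to all variables. For small $\varepsilon$ this preserves strict comparisons and resolves each tie either way with probability $1/2$. So $\bw$ is unchanged and all laws are continuous. Now repeat the successive replacement, taking for $A$ the complement of the finitely many atoms already chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (c) implies (a).

\medskip\noindent{\it (a) implies (b).}
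Replacing each $X_i$ by $-X_i$ interchanges $\bw$ and $\by$. It therefore suffices to prove $\rho_*(\by)\ge1$. Among all configurations with
\begin{equation}\label{eq:dom}
P(X_i>X_{i+1})\le y_i,\qquad i=1,\dots,a,
\end{equation}
choose one with the smallest total number of atoms. Such configurations exist by Lemma~\ref{lem:finite}. We show that one of its variables is constant.

First, no variable has more than two atoms. (This reduction is also used by \citealp{BSTT06}, and \citealp{Nagy11}.) If $X_i$ had three or more, its vector of masses could be moved in a nonzero direction that preserves both the total mass and $P(X_{i-1}>X_i)$. Choose the sign of this direction so that $P(X_i>X_{i+1})$ does not increase, and move until a mass vanishes. This contradicts minimality.

Suppose now that every $X_i$ has exactly two atoms $\ell_i<r_i$, and put $t_i=P(X_i=\ell_i)\in(0,1)$. The interval $(\ell_i,r_i)$ contains an atom of $X_{i+1}$, since otherwise $X_i$ could be replaced by the constant $r_i$ without violating \eqref{eq:dom}. It also contains an atom of $X_{i-1}$, since otherwise $X_i$ could be replaced by $\ell_i$. So the atoms of neighbouring variables interlace, and for each $i$ one of the following holds:
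\begin{align*}
\ell_i<\ell_{i+1}<r_i<r_{i+1}&\quad\text{and}\quad P(X_i>X_{i+1})=(1-t_i)t_{i+1},\\
\ell_{i+1}<\ell_i<r_{i+1}<r_i&\quad\text{and}\quad P(X_i>X_{i+1})=1-t_i(1-t_{i+1})\ge(1-t_i)t_{i+1}.
\end{align*}
The $\ell_i$ cannot increase all around the cycle. After a cyclic relabelling, the second case thus occurs for $i=a$, and
$$
0<z_i:=(1-t_i)t_{i+1}\le y_i\quad(i<a),\qquad 1-(1-t_1)t_a\le y_a .
$$

Define $\tau_1(s)=s$ and $\tau_{i+1}(s)=z_i/(1-\tau_i(s))$ for $i<a$, so that $\tau_i(t_1)=t_i$. By monotonicity and continuity, the $s\ge0$ for which $\tau_1(s),\dots,\tau_a(s)$ are all below $1$ form an interval $[0,s^*)$ containing $t_1$. On this interval $\tau_i<1-z_i$ for $i<a$. Therefore all $\tau_i$ extend continuously to $s^*$, and maximality of the interval forces $\tau_a(s^*)=1$.

We have $\tau_a=h\circ\tau_2$, where $h$ is a composition of increasing convex maps and hence convex. The function
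$$g(s)=(1-s)\tau_a(s)=(1-s)\,h\Big(\frac{z_1}{1-s}\Big)$$
satisfies $g''(s)=z_1^2(1-s)^{-3}h''(\tau_2(s))\ge0$. Consequently $g(s)\ge g(t_1)$ for some $s\in\{0,s^*\}$. For this $s$, let $\tilde X_i$ equal $i$ with probability $\tau_i(s)$ and $a+i$ otherwise, independently for $i=1,\dots,a$. Then
$$
P(\tilde X_i>\tilde X_{i+1})=z_i\le y_i\quad(i<a),\qquad P(\tilde X_a>\tilde X_1)=1-g(s)\le y_a .
$$
Since $\tilde X_1$ or $\tilde X_a$ is constant, this configuration has fewer than $2a$ atoms, a contradiction.

Hence some $X_j$ equals a constant $x$. Put $t_1=0$, $t_{a+1}=1$ and $t_k=P(X_{j+k-1}<x)$ for $2\le k\le a$. By independence and disjointness of the supports,
$$(1-t_k)t_{k+1}\le P(X_{j+k-1}>X_{j+k})\le y_{j+k-1},\qquad k=1,\dots,a.$$
Lemma~\ref{lem:chain}(iii) gives $\rho(\by^{(j)})\ge1$.

\medskip\noindent{\it (b) implies (c).}
We first show that the nonempty sets
$$A=\{j:\rho(\by^{(j)})\ge1\}\qquad\text{and}\qquad A'=\{j:\rho(\bw^{(j)})\ge1\}$$
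intersect. If $y_i+y_{i+1}\ge1$ for all $i$, then $A$ contains every index by Lemma~\ref{lem:chain}(iv). If $y_i+y_{i+1}\le1$ for all $i$, the same holds for $A'$. Otherwise there are $i,k$ with $y_i+y_{i+1}>1$ and $w_k+w_{k+1}>1$. Two neighbouring entries are separated by only one of the $a$ rotations. So $A$ and $A'$ each miss at most one index, and they intersect because $a\ge3$. After a cyclic relabelling, $1\in A\cap A'$.

Let $\mathbb F=\mathbb Q$ if $\bw$ is rational and $\mathbb F=\R$ otherwise. We look for $t_2,\dots,t_a\in\mathbb F\cap[0,1]$ with $t_2=y_1$, $t_a=w_a$ and
\begin{equation}\label{eq:two}
(1-t_i)t_{i+1}\le y_i,\qquad t_i(1-t_{i+1})\le w_i,\qquad i=2,\dots,a-1 .
\end{equation}
For $s\in[0,1]$ put
$$I_i(s)=\{s'\in\mathbb F\cap[0,1]:\ (1-s)s'\le y_i,\ s(1-s')\le w_i\}.$$
This is an interval of $\mathbb F$, and it contains $y_i$ whatever the value of $s$. Define $R_2=\{y_1\}$ and $R_{i+1}=\bigcup_{s\in R_i}I_i(s)$. As a union of intervals with a common point, each $R_i$ is an interval of $\mathbb F$. We have to show that $w_a\in R_a$.

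Apply Lemma~\ref{lem:chain}(i) and (ii) to $\by$ and to $\bw$, and subtract the second admissible vector from $\one$. This yields $\bt^+,\bt^-\in(\mathbb F\cap[0,1])^{a+1}$ with $t_1^+=t_{a+1}^-=0$, $t_1^-=t_{a+1}^+=1$ and
$$(1-t_i^+)t_{i+1}^+\le y_i,\qquad t_i^-(1-t_{i+1}^-)\le w_i,\qquad i=1,\dots,a .$$
The cases $i=1$ and $i=a$ give $t_2^+\le y_1\le t_2^-$ and $t_a^-\le w_a\le t_a^+$. Moreover,
$$
s\ge t_i^+\ \Rightarrow\ \max(y_i,t_{i+1}^+)\in I_i(s),\qquad
s\le t_i^-\ \Rightarrow\ \min(y_i,t_{i+1}^-)\in I_i(s).
$$
By induction, $R_i$ contains a point $\ge t_i^+$ and a point $\le t_i^-$ for $2\le i\le a$. As $R_a$ is an interval, $w_a\in R_a$. Thus the required $t_2,\dots,t_a$ exist.

By \eqref{eq:two}, there are $\theta_2,\dots,\theta_{a-1}\in\mathbb F\cap[0,1]$ with
\begin{equation}\label{eq:theta}
y_i=(1-t_i)t_{i+1}+\theta_i\{t_it_{i+1}+(1-t_i)(1-t_{i+1})\}.
\end{equation}
Take independent signs $S_i,S_i'\in\{-1,1\}$, $2\le i\le a$, with $P(S_i=-1)=t_i$, $S_2'=1$ and $P(S'_{i+1}=-1)=\theta_i$. Set
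$$X_1=0,\qquad X_i=(a+1)S_i+iS_i',\quad i=2,\dots,a.$$
(The use of the values $\pm i$ follows \citealp{VH21}.) The supports are disjoint, and $X_i$ has the sign $S_i$. Hence $P(X_1>X_2)=t_2=y_1$ and $P(X_a<X_1)=t_a=w_a$. For $2\le i<a$, the event $X_i>X_{i+1}$ occurs exactly if $S_i>S_{i+1}$, or if $S_i=S_{i+1}$ and $S'_{i+1}=-1$. By \eqref{eq:theta}, its probability is $y_i$. This proves (c) and the assertion on rational vectors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dice}]
Fair dice have rational effects, and these satisfy (b) by Theorem~\ref{thm:char}. Conversely, let $N$ be a common denominator of the probabilities in (c). Replace each atom of mass $k/N$ by $k$ distinct faces close to it. Since the supports are disjoint, no comparison changes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cactus}]
Necessity follows from Theorem~\ref{thm:char}. For sufficiency, note that each component is built by successively attaching single edges or cycles at one vertex. Each of these pieces is realized with finite disjoint supports, trivially for an edge and by Theorem~\ref{thm:char} for a cycle.

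It remains to join two such families at a common vertex. In both families, split the atoms of the common variable into nearby atoms until its two ordered lists of masses agree. This changes no effect. Then apply to the second family an increasing bijection of $\R$ which maps these atoms onto their counterparts and maps all other atoms to unused points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ind}]
We have $v=y_a$ and $\by^{(j)}=(y_j,\dots,y_{a-1},y_a,y_1,\dots,y_{j-1})$. Consider a $\by^{(j)}$-admissible vector ending in $1$, and write the constraint belonging to $y_a$ as $(1-s)s'\le y_a$. By Lemma~\ref{lem:chain}(i), the smallest value of $1-s$ allowed by the preceding constraints is $c(y_j,\dots,y_{a-1})$. Reversing the vector and subtracting it from $\one$ shows that the smallest value of $s'$ allowed by the subsequent constraints is $c(y_{j-1},\dots,y_1)$.

These two sets of constraints involve disjoint coordinates. By Lemma~\ref{lem:chain}(iii), $\rho_*(\by)\ge1$ is therefore equivalent to $v\ge L(\bw_-)$. In the same way, $\rho_*(\bw)\ge1$ is equivalent to $1-v\ge L(\one-\bw_-)$. Now apply Theorem~\ref{thm:char}.
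\end{proof}

\section{Volumes}\label{app:vol}

The boundary of the cube is a null set, so we regard $\cN_a$ as a subset of $(0,1)^a$. Define $\varphi(\bt)=((1-t_i)t_{i+1})_{i=1}^a$ for $\bt\in(0,1)^a$, with cyclic indices, and let $\cH_a$ be the image of $\varphi$. We first compute volumes within $\cH_a$ and then show that $\cH_a$ makes up almost all of $\cN_a$.

For $\bz\in(0,1)^a$, let $M_{\bz}(s)$ be the result of applying the maps $s\mapsto z_i/(1-s)$ for $i=1,\dots,a$ in turn. Its domain is the interval of all $s\in[0,1)$ for which every iterate is below $1$. If this domain is nonempty, then $M_{\bz}$ is increasing and strictly convex, and $M_{\bz}(0)>0$. The solutions of $\varphi(\bt)=\bz$ correspond one-to-one to the fixed points $t_1$ of $M_{\bz}$.

\begin{lem}\label{lem:H}
For every Borel set $B\subset[0,1]^a$,
$$0\le2^{-a}P(\mathbf Z\in B)-\vol(\cH_a\cap B)\le(\pi/8)^a .$$
\end{lem}

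\begin{proof}
At a solution of $\varphi(\bt)=\bz$, the chain rule gives
$$M_{\bz}'(t_1)=\prod_i\frac{z_i}{(1-t_i)^2}=\prod_i\frac{t_i}{1-t_i}.$$
Since $M_{\bz}(0)>0$, the derivative at the smallest fixed point is at most $1$. By strict convexity, it exceeds $1$ at any other fixed point. Hence $\varphi$ maps $\{\bt:\prod t_i\le\prod(1-t_i)\}$ bijectively onto $\cH_a$.

The Jacobian matrix of $\varphi$ has the entries $-t_{i+1}$ at $(i,i)$ and $1-t_i$ at $(i,i+1)$. Its determinant is $\pm\{\prod(1-t_i)-\prod t_i\}$. A change of variables yields
$$
\vol(\cH_a\cap B)=\int_{\varphi^{-1}(B)}\Big[\prod_i(1-t_i)-\min\Big\{\prod_i(1-t_i),\prod_it_i\Big\}\Big]d\bt .
$$
The first term integrates to $2^{-a}P(\mathbf Z\in B)$. The minimum is at most $\prod_i\sqrt{t_i(1-t_i)}$, and $\int_0^1\sqrt{t(1-t)}\,dt=\pi/8$.
\end{proof}

\begin{lem}\label{lem:E}
We have $\cH_a\subset\cN_a$ and $\vol(\cN_a\setminus\cH_a)\le\frac{16}9(\pi/8)^{a-3}$.
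\end{lem}

\begin{proof}
If $\bz=\varphi(\bt)$, induction gives $c(z_j,\dots,z_{j+k-1})\ge1-t_{j+k}>0$ for all $j$ and $k\le a$. So $\bz\in\cN_a$ by Lemma~\ref{lem:chain}(ii).

Now let $\bz\in\cN_a$. Define symmetric matrices $\mathbf C_+$ and $\mathbf C_-$ of order $a$ by
$$
\mathbf x'\mathbf C_\pm\mathbf x=\sum_{i=1}^ax_i^2-2\sum_{i=1}^{a-1}\sqrt{z_i}\,x_ix_{i+1}\mp2\sqrt{z_a}\,x_ax_1 .
$$
Sorting the terms of the determinant by the number of corner entries they contain gives
$$
\det\mathbf C_\pm=\Delta\mp2\sqrt{z_1\cdots z_a},\qquad
\Delta=K(z_1,\dots,z_{a-1})-z_aK(z_2,\dots,z_{a-2}).
$$

{\it First}, $\mathbf C_-$ is positive semidefinite. Indeed, the product of the $a$ numbers $x_1x_2,\dots,x_{a-1}x_a,-x_ax_1$ is nonpositive, so one of them is nonpositive. Deleting the corresponding term does not increase the quadratic form. Up to sign changes of the $x_i$, what remains is the form of $\mathbf I-\mathbf J$ for $a-1$ cyclically consecutive entries of $\bz$. It is nonnegative by Lemma~\ref{lem:chain}(iv). Thus $\det\mathbf C_-\ge0$.

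{\it Second}, $\det\mathbf C_+>0$ implies $\bz\in\cH_a$. The other leading principal minors of $\mathbf C_+$ are $K(z_1,\dots,z_i)>0$, $0\le i\le a-2$, so $\mathbf C_+$ is then positive definite. By the Perron-Frobenius theorem applied to $\mathbf I-\mathbf C_+$, there are $\mu\in(0,1)$ and $x_1,\dots,x_a>0$ with
$$\mu x_i=\sqrt{z_{i-1}}\,x_{i-1}+\sqrt{z_i}\,x_{i+1}.$$
The numbers $s_i=\sqrt{z_{i-1}}\,x_{i-1}/(\mu x_i)$ lie in $(0,1)$ and satisfy $(1-s_i)s_{i+1}=z_i/\mu^2>z_i$. Hence $M_{\bz}$ is defined on $[0,s_1]$, with $M_{\bz}(0)>0$ and $M_{\bz}(s_1)<s_1$. It therefore has a fixed point.

Together, these two facts show that every $\bz\in\cN_a\setminus\cH_a$ satisfies
$$|\Delta|\le2\sqrt{z_1\cdots z_a}\le2\sqrt{z_1\cdots z_{a-1}} .$$
Since $\Delta$ is affine in $z_a$, this confines $z_a$ to an interval of length
\begin{equation}\label{eq:len}
\frac{4\sqrt{z_1\cdots z_{a-1}}}{K(z_2,\dots,z_{a-2})}.
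\end{equation}

We integrate \eqref{eq:len} over $z_1\in(0,1)$ and all $(z_2,\dots,z_{a-1})$ with $\rho(z_2,\dots,z_{a-1})<1$. Put $u_2=0$ and $u_{i+1}=1-c(z_2,\dots,z_i)$. By Lemma~\ref{lem:chain}(ii), the relations $z_i=(1-u_i)u_{i+1}$ parametrize the latter set bijectively by $(u_3,\dots,u_a)\in(0,1)^{a-2}$. The Jacobian is
$$\prod_{i=3}^{a-1}(1-u_i)=K(z_2,\dots,z_{a-2}),$$
which cancels the denominator in \eqref{eq:len}. Consequently,
$$
\vol(\cN_a\setminus\cH_a)\le4\int_0^1\!\sqrt{z_1}\,dz_1\int_0^1\!\sqrt{u_a}\,du_a\prod_{i=3}^{a-1}\int_0^1\!\sqrt{u_i(1-u_i)}\,du_i=\frac{16}9\Big(\frac\pi8\Big)^{a-3}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Combine Lemmas~\ref{lem:H} and~\ref{lem:E} and note that $\frac{16}9(8/\pi)^3<30$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
On $\cN_a$ we have $z_1+z_2<1$ by Lemma~\ref{lem:chain}(iv). So $\cN_a$ meets neither $\one-\cN_a$ nor $(\frac12,1]^a$, and Theorem~\ref{thm:char} gives
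$$1-p_a=2\vol(\cN_a),\qquad p_a^*=2^{-a}-\vol\big(\cN_a\cap[0,\tfrac12)^a\big).$$
Theorem~\ref{thm:vol} with $B=[0,1]^a$ yields the expansion of $p_a$ and the lower bound for $1-p_a$. For the upper bound, $\cN_a$ is contained in $\{\bz:\rho(\bz)<1\}$. The substitution $z_i=(1-u_i)u_{i+1}$, with $u_1=0$ and free variables $u_2,\dots,u_{a+1}\in(0,1)$, has Jacobian $\prod_{i=2}^a(1-u_i)$. It shows that this set has volume $2^{1-a}$.

It remains to evaluate $P(\mathbf Z\in[0,\frac12)^a)$. The event $A_i=\{(1-T_i)T_{i+1}\ge\frac12\}$ has probability
$$q=\int_{1/2}^12s\Big(1-\frac1{2s}\Big)^2ds=\frac{2\ln2-1}4 .$$
It implies $T_i<\frac12<T_{i+1}$, so $A_i$ and $A_{i+1}$ are disjoint. Events whose indices are pairwise non-adjacent on the cycle depend on disjoint sets of variables and are independent. By inclusion-exclusion, the probability that no $A_i$ occurs is $\sum_S(-q)^{|S|}$, where $S$ runs through the index sets without cyclically adjacent elements. This sum equals
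$$
\operatorname{tr}\begin{pmatrix}1&-q\\1&0\end{pmatrix}^{a}
=\Big(\frac{1+\sqrt{1-4q}}2\Big)^a+\Big(\frac{1-\sqrt{1-4q}}2\Big)^a=(2\lambda)^a+(1-2\lambda)^a .
$$
Since $0<\frac12-\lambda<\pi/8$, Theorem~\ref{thm:vol} with $B=[0,\frac12)^a$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bogdanov(2010)]{Bogdanov10}
Bogdanov, I.~I. (2010). Nontransitive roulettes (in Russian). {\it Matematicheskoe Prosveshchenie, Ser.~3}, 14:240--255.

\bibitem[Bondy et~al.(2006)]{BSTT06}
Bondy, A., Shen, J., Thomass\'e, S., and Thomassen, C. (2006). Density conditions for triangles in multipartite graphs. {\it Combinatorica}, 26:121--131.

\bibitem[Brown and Hettmansperger(2002)]{BH02}
Brown, B.~M. and Hettmansperger, T.~P. (2002). Kruskal-Wallis, multiple comparisons and Efron dice. {\it Australian \& New Zealand Journal of Statistics}, 44:427--438.

\bibitem[Csikv\'ari and Nagy(2012)]{CN12}
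Csikv\'ari, P. and Nagy, Z.~L. (2012). The density Tur\'an problem. {\it Combinatorics, Probability and Computing}, 21:531--553.

\bibitem[Gardner(1970)]{Gardner70}
Gardner, M. (1970). The paradox of the nontransitive dice and the elusive principle of indifference. {\it Scientific American}, 223:110--114.

\bibitem[Hoeffding(1963)]{Hoeffding63}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\it Journal of the American Statistical Association}, 58:13--30.

\bibitem[Komisarski(2021)]{Komisarski21}
Komisarski, A. (2021). Nontransitive random variables and nontransitive dice. {\it American Mathematical Monthly}, 128:423--434.

\bibitem[Mann and Whitney(1947)]{MW47}
Mann, H.~B. and Whitney, D.~R. (1947). On a test of whether one of two random variables is stochastically larger than the other. {\it Annals of Mathematical Statistics}, 18:50--60.

\bibitem[Nagy(2011)]{Nagy11}
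Nagy, Z.~L. (2011). A multipartite version of the Tur\'an problem: density conditions and eigenvalues. {\it Electronic Journal of Combinatorics}, 18:P46.

\bibitem[Richter(1957)]{Richter57}
Richter, H. (1957). Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. {\it Bl\"atter der Deutschen Gesellschaft f\"ur Versicherungsmathematik}, 3:147--162.

\bibitem[Rooney(2025)]{Rooney25}
Rooney, J. (2025). Winning probabilities of balanced and nontransitive $n$-tuples of dice. arXiv:2505.21950.

\bibitem[Steinhaus and Trybu\l{}a(1959)]{ST59}
Steinhaus, H. and Trybu\l{}a, S. (1959). On a paradox in applied probabilities. {\it Bulletin de l'Acad\'emie Polonaise des Sciences}, 7:67--69.

\bibitem[Suck(2002)]{Suck02}
Suck, R. (2002). Independent random utility representations. {\it Mathematical Social Sciences}, 43:371--389.

\bibitem[Thangavelu and Brunner(2007)]{TB07}
Thangavelu, K. and Brunner, E. (2007). Wilcoxon-Mann-Whitney test for stratified samples and Efron's paradox dice. {\it Journal of Statistical Planning and Inference}, 137:720--737.

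\bibitem[Trybu\l{}a(1961)]{Trybula61}
Trybu\l{}a, S. (1961). On the paradox of three random variables. {\it Zastosowania Matematyki}, 5:321--332.

\bibitem[Trybu\l{}a(1965)]{Trybula65}
Trybu\l{}a, S. (1965). On the paradox of $n$ random variables. {\it Zastosowania Matematyki}, 8:143--156.

\bibitem[Usiskin(1964)]{Usiskin64}
Usiskin, Z. (1964). Max-min probabilities in the voting paradox. {\it Annals of Mathematical Statistics}, 35:857--862.

\bibitem[Vuksanovic and Hildebrand(2021)]{VH21}
Vuksanovic, P. and Hildebrand, A.~J. (2021). On cyclic and nontransitive probabilities. {\it Involve}, 14:327--348.

\bibitem[Wall(1948)]{Wall48}
Wall, H.~S. (1948). {\it Analytic Theory of Continued Fractions}. Van Nostrand, New York.

\end{thebibliography}

\end{document}
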